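\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\px}{\partial_x}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{\bf Global Existence, Uniform-in-time Stability and Sharp Vanishing Dispersion Limit for the One-dimensional Quantum Navier--Stokes Equations with Large Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the barotropic quantum Navier--Stokes equations on the line, with pressure $\rho^\gamma$, viscosity constant $\nu$ and Planck constant $\eps$. For every $\gamma\ge1$ and arbitrarily large $H^2\times H^1$ data away from vacuum, we construct a unique global strong solution whenever $0\le\eps\le\nu+\delta_0$, where $\delta_0>0$ depends on the size of the data. All bounds are independent of both time and $\eps$. For $0\le\eps\le\nu$ we then prove a Lipschitz stability estimate whose constant does not depend on time. It implies that the distance to the solution of the compressible Navier--Stokes equations, measured on the whole half-line $t\ge0$, is exactly of order $\eps^2$, and that the particle paths of the two flows stay $O(\eps^2)$ apart forever. Neither smallness nor $L^1$ integrability of the data is assumed. The proofs rest on $L^r$ bounds of order $\sqrt r$ for an effective velocity, and on an approximate maximum principle for the antiderivative of the difference of two solutions.
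\end{abstract}

\section{Introduction}

In Eulerian coordinates, a one-dimensional viscous quantum fluid with density $\rho>0$ and velocity $u$ obeys
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\rho_\tau+(\rho u)_y=0,\\
&(\rho u)_\tau+(\rho u^2+\rho^\gamma)_y=2\nu(\rho u_y)_y+2\eps^2\rho\left(\frac{(\sqrt\rho)_{yy}}{\sqrt\rho}\right)_y,
\end{aligned}\right.\qquad \tau>0,\ y\in\R.
\end{equation}
Here $\gamma\ge1$ is the adiabatic exponent, $\nu>0$ the viscosity constant and $\eps\ge0$ the Planck constant. We refer to \cite{BM} for a kinetic derivation. The model is the Navier--Stokes--Korteweg system with viscosity $2\nu\rho$ and capillarity $\eps^2/\rho$. For $\eps=0$ it is the compressible Navier--Stokes system with shallow water viscosity.

Global weak solutions with large data were constructed by J\"ungel \cite{J1}, and by Lacroix-Violet and Vasseur \cite{LV}, who also let $\eps\to0$. For strong solutions the difficulty is to exclude vacuum. On the line this was done for $\eps=\nu$ in \cite{J2,CH} and for $\eps=0$ in \cite{H}. Burtea and Haspot \cite{BH1,BH2} treated related Korteweg systems with viscosity $\rho^\alpha$, for $\alpha>1$ and for $0<\alpha<\frac12$. In two and three dimensions, large global strong solutions have recently been obtained for $\eps=\nu$, with restrictions on $\gamma$ in three dimensions; see \cite{HMZ,HGL,HM,GHL,LLZ}. The multi-dimensional results of \cite{GHMZ,HM} that allow $\eps<\nu$ concern viscosities $\rho^\alpha$ with $\alpha<1$.

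The closest earlier work is that of Chen and Zhao \cite{CZ}, who proved three results for \eqref{euler}.
\begin{itemize}
\item For $0<\eps\le\nu$, $\gamma\ge\frac74$ and large $H^2\times H^1$ data, there is a global strong solution, and it tends to equilibrium. The bounds depend on $\eps$.
\item For $1\le\gamma\le2$, $H^5\times H^4$ data and $\eps$ small in terms of the data, there is a global solution with bounds independent of $\eps$.
\item In the second setting, the distance in $H^3$ to the Navier--Stokes solution is at most $C\eps^2e^{Ct}$.
\end{itemize}
Rates for the vanishing capillarity limit with constant coefficients are given in \cite{BYZ} for small three-dimensional solutions, and in \cite{LWZ} for large solutions on a bounded interval over any finite time. Our purpose is to remove the restrictions on $\gamma$, the smallness of $\eps$ and the extra regularity from the results of \cite{CZ}, to cross the threshold $\eps=\nu$, and above all to remove the factor $e^{Ct}$.

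We take the far field $(\rho,u)=(1,0)$ and use the Lagrangian mass coordinate $x$. With $v=1/\rho$ and $p(v)=v^{-\gamma}$, the Cauchy problem is
\begin{equation}\label{sys}
\left\{\begin{aligned}
&v_t-u_x=0,\\
&u_t+p(v)_x=2\nu\left(\frac{u_x}{v^2}\right)_x+\eps^2\left(-\frac{v_{xx}}{v^4}+\frac{2v_x^2}{v^5}\right)_x,\\
&(v,u)|_{t=0}=(v_0,u_0).
\end{aligned}\right.
\end{equation}

We write $\|\cdot\|$ and $\|\cdot\|_s$ for the norms of $L^2(\R)$ and $H^s(\R)$. An integral without a domain is taken over $\R$. For an integer $k\ge1$ and $M\ge1$, let
\[
\cB_k(M)=\big\{(v_0,u_0):\ \|v_0-1\|_{k+1}+\|u_0\|_k\le M,\ \ v_0\ge 1/M\big\}.
\]
The class $X_k(0,T)$ consists of the pairs $(v,u)$ with
\[
(v-1,u)\in C([0,T];H^{k+1}\times H^k),\qquad (u_x,\eps v_{xx})\in L^2(0,T;H^k),\qquad \inf v>0 .
\]
Unless other arguments are displayed, the positive constants $C$ and $c_0$ depend only on $\nu,\gamma,M$, and on $k$ in estimates of order $k$. They never depend on time or on $\eps$.

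Our first result concerns global existence.

\begin{Theorem}\label{T1}
Let $\nu>0$, $\gamma\ge1$ and $M\ge1$. There is $\delta_0=\delta_0(\nu,\gamma,M)\in(0,\nu]$ with the following property. If $0\le\eps\le\nu+\delta_0$, $k\ge1$ and $(v_0,u_0)\in\cB_k(M)$, then \eqref{sys} has a unique solution that belongs to $X_k(0,T)$ for all $T>0$. For all $t\ge0$ and $x\in\R$,
\begin{equation}\label{vb}
C^{-1}\le v(t,x)\le C,
\end{equation}
\begin{equation}\label{Hk}
\|v(t)-1\|_{k+1}^2+\|u(t)\|_k^2+\int_0^t\|(v_x,u_x,\eps v_{xx})\|_k^2\,ds\le C\big(\|v_0-1\|_{k+1}^2+\|u_0\|_k^2\big).
\end{equation}
Moreover,
\begin{equation}\label{asym}
\lim_{t\to\infty}\big\{\|(v-1,u)(t)\|_{L^\infty}+\|v_x(t)\|_k+\|u_x(t)\|_{k-1}\big\}=0 .
\end{equation}
\end{Theorem}

To compare two solutions we use the effective velocity
\[
\xi=u+a\rho_x,\qquad a=a(\eps)=\nu-\sqrt{\nu^2-\eps^2}.
\]
For $0\le\eps\le\nu$ we have $\eps^2/(2\nu)\le a\le\eps^2/\nu$, and $\xi=u$ when $\eps=0$. We also use the norm
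\[
\|f\|_*=\|f\|+\sup_{x_1<x_2}\Big|\int_{x_1}^{x_2}f\,dx\Big| ,
\]
which is finite, for example, on $L^1\cap L^2$ and on derivatives of $H^1$ functions.

\begin{Theorem}\label{T2}
Let $\gamma\ge1$ and $\eps,\tilde\eps\in[0,\nu]$. Let $(v,u)$ and $(\tilde v,\tilde u)$ be the solutions with these Planck constants and with arbitrary data in $\cB_1(M)$. Let $\xi,\tilde\xi$ be their effective velocities. Then for all $t\ge0$,
\[
\|(\tilde v-v,\tilde\xi-\xi)(t)\|_*+\Big\|\int_0^t(\tilde u-u)\,ds\Big\|_{L^\infty}
\le C\Big(\|(\tilde v-v,\tilde\xi-\xi)(0)\|_*+|a(\tilde\eps)-a(\eps)|\Big).
\]
\end{Theorem}

The last result determines the rate of the vanishing dispersion limit.

\begin{Theorem}\label{T3}
Let $\gamma\ge1$, $k\ge1$ and $(v_0,u_0)\in\cB_k(M)$. Denote by $(v^\eps,u^\eps)$, $0\le\eps\le\nu$, the solutions with these data. Then
\begin{equation}\label{upper}
\sup_{t\ge0}\Big\{\|(v^\eps-v^0,u^\eps-u^0)(t)\|_{k-1}+\Big\|\int_0^t(u^\eps-u^0)\,ds\Big\|_{L^\infty}\Big\}\le C\eps^2 .
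\end{equation}
If $(v_0,u_0)\not\equiv(1,0)$, then for every $T>0$ there is $c_*>0$, depending on $\nu,\gamma,T$ and the data, such that
\begin{equation}\label{lower}
\sup_{0\le t\le T}\|(v^\eps-v^0,u^\eps-u^0)(t)\|\ge c_*\eps^2\qquad\text{for all }0<\eps\le\nu .
\end{equation}
\end{Theorem}

\begin{Remark}
Some comments on these theorems are in order.
\begin{itemize}
\item[(1)] Theorem \ref{T1} with $k=1$ and $k=4$ contains the two existence theorems of \cite{CZ}. Theorem \ref{T3} with $k=4$ gives their $H^3$ estimate with no growth in time.
\item[(2)] The integral in \eqref{upper} is the distance between the two positions of one fluid particle. For this reason the uniform $L^2$ rate also holds for \eqref{euler}; see Section 4.1.
\item[(3)] Theorem \ref{T2} includes the Navier--Stokes case $\eps=\tilde\eps=0$. The two solutions need not be close to each other.
\item[(4)] For $\eps>\nu$ our result is partial. It admits data of any size, but $\eps-\nu$ must be small in terms of that size. We prove nothing for general large data when $\eps>\nu+\delta_0$.
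\end{itemize}
\end{Remark}

We now describe the proofs and the ideas they borrow.
\begin{itemize}
\item For Theorem \ref{T1} we start from the entropy of Kanel' \cite{K} and Bresch, Desjardins and Lin \cite{BDL}, and from the two effective velocities used in \cite{BH1,BH2,CZ}. Instead of an $L^\infty$ bound, we prove an $L^r$ bound of order $\sqrt r$ for one of them. Choosing $r$ in the manner of Yudovich \cite{Y} then gives an inequality $Y'\le CY\log Y$ for a quantity that controls $\sup v$. A related logarithmic closure was used for $\eps=\nu$ in \cite{HMZ}. Only bounded values of $r$ are needed in the end. This lets us work with complex diffusion coefficients (compare \cite{CM}), and hence with $\eps>\nu$.
\item For Theorem \ref{T2}, the usual energy estimate produces the factor $\exp(C\int_0^t\|u_x\|_{L^\infty}ds)$, whereas \eqref{Hk} only gives $\|u_x\|_{L^\infty}\in L^2(0,\infty)$. Square integrability suffices once the antiderivative of the difference is bounded in $L^\infty$. Antiderivatives are classical in the stability theory of shocks \cite{MN}. We bound ours by testing against the solution of a scalar adjoint equation, as in \cite{E}. That solution travels with one characteristic family, and the main error term involves only waves of the other family. We control it by transversal interaction functionals. Such functionals, and the passage along a path of solutions, follow Bianchini and Bressan \cite{BB}, where the viscosity matrix is the identity and the total variation is small. Here the viscosity degenerates at $\eps=0$, and the functionals are closed using only the $L^2$ dissipation in \eqref{Hk}.
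\end{itemize}

Sections 2, 3 and 4 prove Theorems \ref{T1}, \ref{T2} and \ref{T3}, respectively. Section 5 collects elementary inequalities and the local theory.

\section{Global existence with uniform bounds}

Put
\[
q=\rho_x,\qquad m=\rho^2=v^{-2},\qquad P=\rho^\gamma,\qquad \omega=u+2\nu q .
\]
Since $\rho_t=-mu_x$ and $-v_{xx}/v^4+2v_x^2/v^5=mq_x$, the system \eqref{sys} gives
\begin{equation}\label{quw}
q_t=-(mu_x)_x,\qquad u_t+P_x=\big(m(2\nu u_x+\eps^2q_x)\big)_x,\qquad \omega_t+P_x=\eps^2(mq_x)_x .
\end{equation}
Let $a=\nu-\sqrt{\nu^2-\eps^2}$ and $b=2\nu-a$. These numbers are complex conjugates if $\eps>\nu$. In all cases $a+b=2\nu$ and $ab=\eps^2$, so \eqref{quw} implies
\begin{equation}\label{eff}
(u+aq)_t+P_x=b\big(m(u+aq)_x\big)_x,\qquad (u+bq)_t+P_x=a\big(m(u+bq)_x\big)_x .
\end{equation}

The following local result is standard; see Section 5.2.

\begin{Proposition}[Local existence]\label{Ploc}
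For $\eps\ge0$ and $(v_0,u_0)\in\cB_k(M)$, the problem \eqref{sys} has a unique solution in $X_k(0,T)$ for some $T>0$ depending only on $\nu,\gamma,\eps,k,M$.
\end{Proposition}

\begin{Proposition}[A priori estimates]\label{Pap}
There is $\delta_0=\delta_0(\nu,\gamma,M)\in(0,\nu]$ such that, for $0\le\eps\le\nu+\delta_0$, every solution in $X_k(0,T)$ with data in $\cB_k(M)$ satisfies \eqref{vb} and \eqref{Hk} on $[0,T]$.
\end{Proposition}

\subsection{A priori estimates}

In this subsection $0\le\eps\le2\nu$, and $(v,u)\in X_k(0,T)$ is a solution with data in $\cB_k(M)$. The letter $I$ denotes an interval $[t_0,t_1]\subset[0,T]$. Set
\[
N_j=\|v-1\|_{j+1}+\|u\|_j,\qquad \cD_j=\|(q,u_x,\eps q_x)\|_j^2,\qquad \Phi(v)=\int_1^v(1-p(s))\,ds .
\]

\begin{Lemma}\label{Len}
We have
\begin{equation}\label{E0}
\frac{d}{dt}\int\Big(2\Phi(v)+\frac{u^2+\omega^2}{2}+\eps^2q^2\Big)dx+2\nu\int\big(mu_x^2+\gamma\rho^{\gamma-1}q^2+\eps^2mq_x^2\big)dx=0 .
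\end{equation}
Consequently, for $t\in[0,T]$,
\begin{equation}\label{basic}
\|\rho-1\|_1+\|\rho\|_{L^\infty}+\|u\|+|\{x:v>2\}|+\int_0^T\!\!\int\big(mu_x^2+\rho^{\gamma-1}q^2\big)dx\,ds\le C .
\end{equation}
\end{Lemma}

\begin{proof}
Multiply the three equations in \eqref{quw} by $2\eps^2q$, $u$ and $\omega$, integrate and add. The terms containing $mu_xq_x$ cancel. Since $\frac{d}{dt}\int\Phi\,dx=\int P_xu\,dx$, we obtain \eqref{E0}. This bounds $\|u\|$, $\|q\|$, $\int\Phi\,dx$ and the dissipation.

Now $\Phi\ge c_0(\rho-1)^2$ for $\frac12\le\rho\le2$, and $\Phi\ge c_0$ otherwise. So the set where $\rho\notin[\frac12,2]$ has measure at most $C$. Hence $\rho\le2+\int_{\{\rho>2\}}|q|\,dx\le C$, and then $\|\rho-1\|\le C$.
\end{proof}

The next lemma reduces everything to an upper bound for $v$. Its constant does not depend on the length of $I$.

\begin{Lemma}\label{Lhigh}
If $v\le\overline V$ on $I\times\R$ and $N_k(t_0)\le K$, then
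\[
\sup_IN_k^2+\int_I\cD_k\,dt\le C(K,\overline V)\,N_k(t_0)^2 .
\]
\end{Lemma}

\begin{proof}
Constants in this proof may depend on $K$ and $\overline V$. The estimate of order $0$ follows from \eqref{E0}. For $1\le j\le k$ let
\[
\cE_j=\tfrac12\|\px^ju\|^2+\tfrac12\|\px^j\omega\|^2+\eps^2\|\px^jq\|^2 ,
\]
which is comparable to $\|\px^j(u,q)\|^2$ uniformly in $\eps$. By \eqref{quw},
\begin{align*}
\cE_j'={}&2\int\px^jP\,\px^{j+1}u\,dx-2\nu\int\px^j(\gamma\rho^{\gamma-1}q)\,\px^jq\,dx-\int\px^{j+1}u\,\px^j\big(m(2\nu u_x+\eps^2q_x)\big)dx\\
&-\eps^2\int\px^{j+1}(u+2\nu q)\,\px^j(mq_x)\,dx+2\eps^2\int\px^{j+1}q\,\px^j(mu_x)\,dx .
\end{align*}
The top order mixed terms cancel as before. We have $\|\px^jP\|\le C\|q\|_{j-1}$, and the commutators are bounded by \eqref{moser}. Thus
\begin{align*}
&\cE_j'+2\nu\int\big(m|\px^{j+1}u|^2+\gamma\rho^{\gamma-1}|\px^jq|^2+\eps^2m|\px^{j+1}q|^2\big)dx\\
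&\qquad\le C(1+\|q\|_j)\,\cD_{j-1}^{1/2}\,\|\px^j(u_x,q,\eps q_x)\| .
\end{align*}
Since $\|q\|_j^2\le C(1+\cE_j)$, it follows that
\begin{equation}\label{Ej}
\cE_j'+c_0\cD_j\le C(1+\cE_j)\cD_{j-1}.
\end{equation}
Gronwall's inequality and induction on $j$ finish the proof. Norms of $\rho$ are converted into norms of $v$ by \eqref{moser}.
\end{proof}

We next estimate an effective velocity without using any upper bound for $v$.

\begin{Lemma}\label{LLr}
Suppose that $|I|\le1$ and $N_1(t_0)\le K$. There is a real number $\lambda\in[\nu/2,2\nu]$ such that $w=u+\lambda q$ satisfies
\[
\sup_I\|w\|_{L^r}^2\le C(K)\,r\qquad\text{for all $r\ge4$ with }r(\eps^2-\nu^2)\le\nu^2 .
\]
\end{Lemma}

\begin{proof}
Let $\xi=u+aq$, which may be complex valued. Where $\xi\ne0$, write $\xi_x=(\alpha+i\beta)\xi/|\xi|$ with $\alpha,\beta$ real, and put $Q=(r-1)\alpha^2+\beta^2$. Then
\[
\xi_x\,(|\xi|^{r-2}\bar\xi)_x=|\xi|^{r-2}\big(Q+i(r-2)\alpha\beta\big),\qquad |(|\xi|^{r-2}\bar\xi)_x|\le|\xi|^{r-2}\sqrt{rQ}.
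\]
We have $\operatorname{Re}b\ge\nu$ and $\sqrt r\,|\operatorname{Im}b|\le\nu$. Therefore
\[
|\operatorname{Im}b|\,(r-2)|\alpha\beta|\le\nu\sqrt{r-1}\,|\alpha\beta|\le\nu Q/2 .
\]
Multiplying the first equation in \eqref{eff} by $|\xi|^{r-2}\bar\xi$ and taking real parts, we find
\[
\frac1r\frac{d}{dt}\|\xi\|_{L^r}^r+\frac\nu2\int\rho^2|\xi|^{r-2}Q\,dx\le\int\rho^\gamma|\xi|^{r-2}\sqrt{rQ}\,dx .
\]
Because $\gamma\ge1$ and $\rho\le C$, the inequalities of Young and H\"older give
\[
\frac1r\frac{d}{dt}\|\xi\|_{L^r}^r\le\frac r{2\nu}\int\rho^{2\gamma-2}|\xi|^{r-2}dx\le Cr\max\{\|\xi\|,\|\xi\|_{L^r}\}^{r-2}.
\]
By \eqref{basic}, $\|\xi\|\le C$. So $\frac{d}{dt}\|\xi\|_{L^r}^2\le Cr$ whenever $\|\xi\|_{L^r}$ exceeds this constant. As $\|\xi(t_0)\|_{L^r}\le C(K)$, we get $\|\xi\|_{L^r}^2\le C(K)r$ on $I$.

If $\operatorname{Re}a\ge\nu/2$, take $w=\operatorname{Re}\xi$. Otherwise $a,b$ are real, $a\ge0$ and $b-a>\nu$, and we take $w=u+bq$. The second equation in \eqref{eff} becomes
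\[
w_t+\frac{\gamma\rho^{\gamma-1}}{b-a}(w-\xi)=a(mw_x)_x .
\]
Testing with $|w|^{r-2}w$ yields $\frac{d}{dt}\|w\|_{L^r}\le C\|\xi\|_{L^r}$, and the claim follows.
\end{proof}

This bounds $v$ on short time intervals.

\begin{Lemma}\label{Lshort}
For each $K$ there are $\overline V(K)\ge2$ and $\delta(K)\in(0,\nu]$ such that the following holds. If $|I|\le1$, $N_1(t_0)\le K$ and $\eps\le\nu+\delta(K)$, then $v\le\overline V(K)$ on $I\times\R$.
\end{Lemma}

\begin{proof}
Let $\Omega(t)=\{x:v>2\}$ and $Y=3+\int(v-2)_+^4dx$. By \eqref{basic} and $|v_x|=v^2|q|$,
\begin{equation}\label{vY}
\int_\Omega v^4dx\le CY,\qquad \|v\|_{L^\infty}\le2+\int_\Omega v^2|q|\,dx\le CY^{1/2}.
\end{equation}
With $w$ as in Lemma \ref{LLr}, we have $v_t=w_x+\lambda(v_x/v^2)_x$. Hence
\[
Y'=-12\int(v-2)_+^2\Big(wv_x+\lambda\frac{v_x^2}{v^2}\Big)dx\le\frac3\lambda\int_\Omega v^4w^2dx .
\]
For every admissible $r$, H\"older's inequality, Lemma \ref{LLr} and \eqref{vY} give
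\[
Y'\le C\|w\|_{L^r}^2\|v\|_{L^\infty}^{8/r}\Big(\int_\Omega v^4dx\Big)^{1-2/r}\le C(K)\,r\,Y^{1+2/r}.
\]
Choose $r=4\log Y(t)$. We obtain
\[
Y'\le C_1Y\log Y\qquad\text{as long as }4(\eps^2-\nu^2)\log Y\le\nu^2,
\]
with $C_1=C_1(K)$. Let $\Lambda=\Lambda(K)$ be an upper bound for $e^{C_1}\log Y(t_0)$. Choose $\delta(K)$ so that $8\Lambda((\nu+\delta(K))^2-\nu^2)\le\nu^2$. By continuity, $\log Y\le\Lambda$ on all of $I$. Now use \eqref{vY}.
\end{proof}

Long intervals with little dissipation are handled directly.

\begin{Lemma}\label{Llong}
There is $\eta_0=\eta_0(\nu,\gamma,M)>0$ such that, if $|I|\ge1$ and
\begin{equation}\label{small}
\int_I\!\int\big(mu_x^2+\rho^{\gamma-1}q^2\big)dx\,dt\le\eta_0,
\end{equation}
then $v\le2$ on $I\times\R$.
\end{Lemma}

\begin{proof}
Given $t\in I$, choose $s\in I$ with $|t-s|\le1$ and $\int\rho^{\gamma-1}q^2(s,x)\,dx\le\eta_0$. The function $h=\rho^{(\gamma+1)/2}-1$ satisfies $|\rho-1|\le|h|\le C|\rho-1|$. Therefore
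\[
\|\rho(s)-1\|_{L^\infty}^2\le\|h(s)\|\,\|h_x(s)\|\le C\eta_0^{1/2}.
\]
From $\rho_t=-mu_x$ we get $\|\rho(t)-\rho(s)\|\le C\eta_0^{1/2}$. Since $\|q\|\le C$, also $\|\rho(t)-\rho(s)\|_{L^\infty}^2\le C\eta_0^{1/2}$. Thus $\rho(t)\ge\frac12$ if $\eta_0$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pap}]
By \eqref{basic}, we can divide $[0,T]$ into at most $n_0=n_0(\nu,\gamma,M)$ consecutive intervals, each satisfying \eqref{small}. Put $K_0=M$. Let $K_{i+1}$ be the bound for $N_1$ that Lemma \ref{Lhigh}, with $k=1$, gives for $K=K_i$ and $\overline V=\overline V(K_i)$. Set $\delta_0=\min_{i<n_0}\delta(K_i)$.

Suppose that $N_1\le K_i$ at the left endpoint of one of the intervals. Lemma \ref{Lshort} or Lemma \ref{Llong}, according to its length, gives $v\le\overline V(K_i)$ on that interval. Hence $N_1\le K_{i+1}$ at its right endpoint. After at most $n_0$ steps we obtain \eqref{vb}, the lower bound being contained in \eqref{basic}. Lemma \ref{Lhigh} with $I=[0,T]$ then gives \eqref{Hk}.
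\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Propositions \ref{Ploc} and \ref{Pap} allow us to continue the solution by time steps of a fixed length. This gives the global solution, together with \eqref{vb} and \eqref{Hk}. We have $\cE_k\le C\cD_k\in L^1(0,\infty)$, and $\cE_k'\le C\cD_{k-1}\in L^1(0,\infty)$ by \eqref{Ej}. Hence $\cE_k(t)\to0$. Interpolation with the bound for $\|(v-1,u)\|$ proves \eqref{asym}.\qed

\section{Uniform-in-time stability}

For $0\le\eps\le\nu$ we have $0\le a\le\nu\le b\le2\nu$, and $(v,\xi)$ solves
\begin{equation}\label{par}
v_t=\xi_x+a(mv_x)_x,\qquad \xi_t=c^2v_x+b(m\xi_x)_x,\qquad c=c(v)=\sqrt{-p'(v)} .
\end{equation}
Consider two solutions as in Theorem \ref{T2}, and put
\[
Z=(V,W)=(\tilde v-v,\tilde\xi-\xi),\qquad \vartheta=\tilde a-a,\qquad \sigma=\int_0^1c^2(v+sV)\,ds .
\]
Assume that $\|Z(0)\|_*<\infty$. Define $\Psi=(\phi,\psi)$ by $\Psi(0,x)=\int_0^xZ(0,x')\,dx'$ and
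\begin{equation}\label{Psi}
\phi_t=W+F_1,\qquad \psi_t=\sigma V+F_2,
\end{equation}
where
\begin{equation}\label{F}
\begin{aligned}
F_1&=\tilde a\tilde m\tilde v_x-amv_x=\tilde amV_x+\tilde a(\tilde m-m)\tilde v_x+\vartheta mv_x,\\
F_2&=\tilde b\tilde m\tilde\xi_x-bm\xi_x=\tilde bmW_x+\tilde b(\tilde m-m)\tilde\xi_x-\vartheta m\xi_x .
\end{aligned}
\end{equation}
Then $\Psi_x=Z$ and $\phi_t=\tilde u-u$. Moreover $\Psi_t\in L^2(0,T;H^1)$ for every $T$, so
\[
S(t)=\|\Psi(t)\|_{L^\infty}+\|Z(t)\|+|\vartheta|
\]
is finite and continuous. Let
\[
g=|(v_x,u_x,\xi_x,\tilde v_x,\tilde u_x,\tilde\xi_x)|,\qquad d(t)=\|(v_x,u_x,\xi_x,\tilde v_x,\tilde u_x,\tilde\xi_x)\|_1 .
\]
Since $a\le\eps$, Theorem \ref{T1} gives
\begin{equation}\label{d}
\int_0^\infty d^2dt\le C,\qquad \|g\|+\|g\|_{L^\infty}\le Cd,\qquad \|(v-1,v_x,\xi)\|_1+\|(\tilde v-1,\tilde v_x,\tilde\xi)\|_1\le C .
\end{equation}
We call a smooth function $h$ of $(v,\xi,\tilde v,\tilde\xi)$, such as $m$, $c$ or $\sigma$, a \emph{coefficient}. It satisfies $|h|\le C$, $|h_x|\le Cg$, $\|h_x\|\le C$ and $\|h_x\|_1\le Cd$. In particular, multiplication by $h$ is bounded on $H^1$ and on $H^{-1}$, uniformly in time. Because $v_t=u_x$, we also have $|m_t|+|c_t|+|\sigma_t|\le Cg$.

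The main step is the following estimate.

\begin{Proposition}[A priori estimate for the difference]\label{Pdiff}
Let $I=[t_0,t_1]\subset[0,T]$ and $0<\delta\le1$, and suppose that $\int_Id^2dt\le\delta^2$. Put $\bar S=\sup_IS$ and
\[
B=S(t_0)+\delta^{1/2}\bar S+(1+T)\bar S^2 .
\]
Then $S(t_1)\le CB$, where $C$ is independent of $I$, $T$ and $\delta$.
\end{Proposition}

The factor $1+T$ multiplies only a quadratic term, and it will disappear in Section 3.2.

\subsection{A priori estimates}

Let $J=(1-\px^2)^{-1}$, and write $f^\flat=Jf$ and $f^\sharp=f-Jf=-f^\flat_{xx}$. By Lemma \ref{Lapp},
\begin{equation}\label{split}
\|f^\flat_x\|^2+\|f^\sharp\|^2=\|f_x\|_{-1}^2,\qquad \|Z^\flat\|_{L^4}^2\le C\|\Psi\|_{L^\infty}\|Z_x\|_{-1}.
\end{equation}
We begin with an energy estimate.

\begin{Lemma}\label{Ldiff}
Let $\cD=\|W_x\|^2+\tilde a\|V_x\|^2+\|V_x\|_{-1}^2$. On any interval $I=[t_0,t_1]$,
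\[
\sup_I\|Z\|^2+\int_I\big(\cD+\|(F_1,F_2)\|^2\big)dt\le C\|Z(t_0)\|^2+C\int_Id^2S^2dt .
\]
\end{Lemma}

\begin{proof}
By \eqref{F},
\begin{equation}\label{Fb}
\|(F_1,F_2)\|\le C\big(\|W_x\|+\tilde a\|V_x\|+dS\big).
\end{equation}
Differentiating \eqref{Psi} in $x$, we find
\[
\frac12\frac{d}{dt}\int(\sigma V^2+W^2)\,dx=\int\Big(\frac12\sigma_tV^2-(\sigma V)_xF_1-W_xF_2\Big)dx .
\]
The first term on the right is controlled by \eqref{split}:
\[
\int gV^2dx\le2\|g\|\,\|V^\flat\|_{L^4}^2+2\|g\|_{L^\infty}\|V^\sharp\|^2\le CdS\|V_x\|_{-1}.
\]
For the other two we insert \eqref{F} and use
\[
\Big|\vartheta\int\sigma mv_xV_x\,dx\Big|\le|\vartheta|\,\|\sigma mv_x\|_1\|V_x\|_{-1}\le CdS\|V_x\|_{-1}.
\]
Apart from the dissipative terms, what remains is bounded by a multiple of
\[
\int g(|V|+|\vartheta|)\big(\tilde a|V_x|+|W_x|+g|V|\big)dx .
\]
Hence
\begin{equation}\label{e1}
\frac12\frac{d}{dt}\int(\sigma V^2+W^2)\,dx+\int m(\tilde a\sigma V_x^2+\tilde bW_x^2)\,dx\le CdS\,\cD^{1/2}+Cd^2S^2 .
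\end{equation}

The missing dissipation comes from a cross term, as in \cite{SK}. We have
\[
-\frac{d}{dt}\int WV^\flat_x\,dx=-\int(\sigma V+F_2)V^\sharp dx+\int W_x\,(W+F_1)^\flat_x\,dx,
\]
and
\[
\int\sigma VV^\sharp dx=\int\sigma\big(|V^\sharp|^2+|V_x^\flat|^2\big)dx+\int\sigma_xV^\flat V^\flat_x\,dx .
\]
By \eqref{split} and \eqref{Fb}, therefore,
\begin{equation}\label{e2}
-\frac{d}{dt}\int WV_x^\flat\,dx+c_0\|V_x\|_{-1}^2\le C\big(\|W_x\|^2+\tilde a\|V_x\|^2+d^2S^2\big).
\end{equation}
Note that $|\int WV_x^\flat dx|\le\|Z\|^2$. Add a small fixed multiple of \eqref{e2} to \eqref{e1}, apply Young's inequality, and integrate in time.
\end{proof}

In the rest of this subsection we use the setting of Proposition \ref{Pdiff}. We write $\Pi=I\times\R$ and $L^2H^s=L^2(I;H^s)$. Lemma \ref{Ldiff} and \eqref{split} give
\begin{equation}\label{known}
\begin{gathered}
\sup_I\|Z\|+|\vartheta|+\|Z_x\|_{L^2H^{-1}}+\|(Z^\sharp,F_1,F_2)\|_{L^2(\Pi)}\le C\min\{B,\bar S\},\\
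\|Z^\flat\|_{L^4(\Pi)}\le C\bar S .
\end{gathered}
\end{equation}
The quadratic remainder $F_3=(\sigma-c^2)V$ satisfies $|F_3|\le CV^2$. Since $L^1\subset H^{-1}$,
\begin{equation}\label{F3}
\|F_3\|_{L^1(\Pi)}+\|F_3\|_{L^2H^{-1}}\le C(1+T)\bar S^2\le CB .
\end{equation}

It remains to bound $\Psi(t_1)$. Introduce the operators
\[
D=\partial_t-c\,\px,\qquad \cL=D-\nu\px(m\px).
\]
Fix a nonnegative function $G_*\in C_c^\infty(-1,1)$ with integral one. For $x_0\in\R$, let $G$ solve the backward adjoint problem
\begin{equation}\label{adj}
-G_t+(cG)_x-\nu(mG_x)_x=0\ \text{ in }\Pi,\qquad G(t_1,x)=G_*(x-x_0).
\end{equation}
This is a uniformly parabolic equation in divergence form, and $c,m$ are bounded and Lipschitz in $x$. Thus $G\in C(I;L^1\cap H^1)\cap L^2H^2$, $G\ge0$ and $\int G\,dx=1$. The antiderivative $\cG=\int_{-\infty}^xG\,dx'$ satisfies
\begin{equation}\label{cG}
0\le\cG\le1,\qquad \cG_t=cG-\nu mG_x .
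\end{equation}

\begin{Lemma}\label{LG}
For every coefficient $h$,
\[
\|G\|_{L^\infty(\Pi)}+\|G\|_{L^4(\Pi)}+\|(Gh)_x\|_{L^2H^1}\le C .
\]
\end{Lemma}

\begin{proof}
By \eqref{GN}, $\|G\|_{L^4}^2\le3\|G_x\|$. Hence
\[
-\frac12\frac{d}{dt}\|G\|^2+\nu\int mG_x^2\,dx=-\frac12\int c_xG^2dx\le Cd\|G_x\| .
\]
This bounds $\sup_I\|G\|$, $\|G_x\|_{L^2(\Pi)}$ and $\|G\|_{L^4(\Pi)}$. Testing \eqref{adj} with $-G_{xx}$ and using $|v_x|\le C$, we get
\[
-\frac12\frac{d}{dt}\|G_x\|^2+\nu\int mG_{xx}^2\,dx\le C\|G_{xx}\|\,(\|G_x\|+d).
\]
So $\sup_I\|G\|_1+\|G_x\|_{L^2H^1}\le C$. Finally, $\|(Gh)_x\|_1\le C\|G_x\|_1+Cd\|G\|_1$.
\end{proof}

Define the Riemann invariants and a characteristic component of $Z$ by
\[
r_\pm=\xi\pm\int_1^vc(s)\,ds,\qquad z=W-cV .
\]
Let $\mathbf F=(amv_x,bm\xi_x)$, so that $|\mathbf F|\le Cg$, and let $\nabla$ denote the gradient in $(v,\xi)$. From \eqref{par},
\begin{equation}\label{riem}
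(\partial_t\mp c\,\px)r_\pm=\nabla r_\pm\cdot\mathbf F_x .
\end{equation}
The density $G$ travels with speed $-c$, while $r_-$ and $z$ travel with speed $+c$. The next lemma exploits this transversality.

\begin{Lemma}\label{Lint}
We have
\[
\iint_\Pi Gr_-^2\,dx\,dt\le C,\qquad \iint_\Pi Gz^2\,dx\,dt\le CB^2 .
\]
\end{Lemma}

\begin{proof}
\emph{Step 1.} Write $r=r_-$, $n(v)=c(v)^{-1/2}$ and $\eta=nr^2$. Since $(cn)'=-cn'$ and $r_x=\xi_x-cv_x$, equations \eqref{par} and \eqref{riem} give
\[
\eta_t+(c\eta)_x=n'r^2r_x+\nabla\eta\cdot\mathbf F_x .
\]
Using \eqref{cG} and integrating by parts, we obtain
\begin{align*}
\frac{d}{dt}\int\cG\eta\,dx={}&2\int cG\eta\,dx+\int G\Big(\nu(m\eta)_x-\frac13n'r^3-\nabla\eta\cdot\mathbf F\Big)dx\\
&-\int\cG\Big(\frac13n''v_xr^3+(\nabla\eta)_x\cdot\mathbf F\Big)dx .
\end{align*}
Here $|\nabla\eta|\le C|r|$, $\|r\|\le C$ and $\|r\|_{L^\infty}^2\le\|r\|\,\|r_x\|\le Cd$. As $\int G\,dx=1$, the second integral on the right is at most
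\[
C\int G|r|(g+r^2)\,dx\le Cd\Big(\int Gr^2dx\Big)^{1/2}
\]
in absolute value. The third is at most $C\int(g|r|^3+g^2)\,dx\le Cd^2$. Since $0\le\int\cG\eta\,dx\le C$, Young's inequality and integration over $I$ give the first bound.

\emph{Step 2.} By \eqref{Psi},
\[
z_t+(cz)_x=\cR+(F_2-cF_1+F_3)_x,\qquad \cR=c_xW-c_tV+c_xF_1 .
\]
Apply $J$ and set $y=z^\flat$. Then
\[
y_t+(cy)_x=\cR^\flat+E_x,\qquad E=(F_2-cF_1+F_3)^\flat+(cz)^\sharp-cz^\sharp .
\]
We have $\|z_x\|_{-1}+\|(cz)_x\|_{-1}\le C(\|Z_x\|_{-1}+d\|Z\|)$. So \eqref{split}, \eqref{known} and \eqref{F3} give
\begin{equation}\label{yb}
\sup_I\|y\|+\|(y_x,z^\sharp,E)\|_{L^2(\Pi)}\le CB .
\end{equation}
Also $y=J(W^\flat-cV^\flat)+J(W^\sharp-cV^\sharp)$, and $J$ maps both $L^4$ and $L^2$ boundedly into $L^4$. Hence
\[
\|y\|_{L^4}^4\le C\|Z^\flat\|_{L^4}^4+C\bar S^2\|Z^\sharp\|^2,\qquad\text{so that}\qquad \|y\|_{L^4(\Pi)}\le C\bar S .
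\]
As in Step 1,
\begin{align*}
\frac{d}{dt}\int\cG y^2dx={}&2\int cGy^2dx+\int G\big(\nu(my^2)_x-2yE\big)dx\\
&-\int\cG\,(c_xy^2+2y_xE)\,dx+2\int(\cG y)^\flat\,\cR\,dx .
\end{align*}
Integrate over $I$. The left side contributes at most $CB^2$. Since $G\le C$, \eqref{yb} bounds the second term on the right by $CB\|G^{1/2}y\|_{L^2(\Pi)}$. The third is bounded by
\[
C\|g\|_{L^2(\Pi)}\|y\|_{L^4(\Pi)}^2+CB^2\le C\delta\bar S^2+CB^2\le CB^2 .
\]
For the last term we use $|\cR|\le Cg(|Z^\flat|+|Z^\sharp|+|F_1|)$ and obtain the bound
\[
C\delta\,\|y\|_{L^4(\Pi)}\|Z^\flat\|_{L^4(\Pi)}+C\delta\,\sup_I\|y\|\;\|(Z^\sharp,F_1)\|_{L^2(\Pi)}\le C\delta\bar S^2\le CB^2 .
\]
Thus $\iint_\Pi Gy^2dx\,dt\le CB^2$. The same bound holds for $z^\sharp$ by \eqref{yb}, and $z=y+z^\sharp$.
\end{proof}

We can now prove the approximate maximum principle.

\begin{Lemma}\label{Lmax}
We have $\|\Psi(t_1)\|_{L^\infty}\le CB$.
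\end{Lemma}

\begin{proof}
\emph{Step 1: negligible terms.} Write $f_1\approx f_2$ if $|\iint_\Pi G(f_1-f_2)\,dx\,dt|\le CB$. Let $h$ be a coefficient, and let $\ell$ be any function with $\|\ell(t)\|\le Cd(t)$. Then, componentwise,
\begin{itemize}
\item[(i)] $hf_x\approx0$ whenever $\|f\|_{L^2H^{-1}}\le CB$;
\item[(ii)] $\ell Z\approx0$;
\item[(iii)] $h\ell_x\Psi\approx0$;
\item[(iv)] $F_3\approx0$.
\end{itemize}
Indeed, (i) follows from an integration by parts and Lemma \ref{LG}. For (ii),
\[
\iint_\Pi G|\ell Z|\,dx\,dt\le C\delta\big(\|G\|_{L^4(\Pi)}\|Z^\flat\|_{L^4(\Pi)}+\|G\|_{L^\infty(\Pi)}\|Z^\sharp\|_{L^2(\Pi)}\big)\le C\delta\bar S .
\]
In (iii), integration by parts produces a term of type (ii) and the term $\iint_\Pi(Gh)_x\ell\Psi\,dx\,dt$, which is bounded by $C\delta\bar S$. Finally, (iv) follows from \eqref{F3} and $G\le C$.

\emph{Step 2: a good unknown.} The difference $r_+-r_-=2\int_1^vc\,ds$ is a smooth function of $v$ with positive derivative. We can therefore fix a smooth function $\chi:\R\to[C^{-1},C]$ with bounded derivatives such that $c(v)=\chi(r_+-r_-)$ on the range \eqref{vb}. The coefficient $\kappa=\chi(r_+)$ satisfies, by \eqref{riem},
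\begin{equation}\label{kappa}
|\kappa-c|\le C|r_-|,\qquad D\kappa=\nabla\kappa\cdot\mathbf F_x .
\end{equation}
From \eqref{Psi} we have $D\phi=z+F_1$ and $D\psi=-cz+F_2+F_3$. By \eqref{F} and (ii)--(iv),
\begin{align*}
D(\psi+\kappa\phi)&=(\kappa-c)z+F_2+\kappa F_1+F_3+\phi\,\nabla\kappa\cdot\mathbf F_x\\
&\approx(\kappa-c)z+m(\tilde bW_x+\tilde a\kappa V_x)-\vartheta m(\xi_x-\kappa v_x).
\end{align*}
By (ii) and (iii),
\[
\big(m(\psi+\kappa\phi)_x\big)_x=(mW+m\kappa V+m\kappa_x\phi)_x\approx m(W_x+\kappa V_x).
\]
With $\mu=\tilde b-\nu=\nu-\tilde a$, it follows that
\begin{equation}\label{L1}
\cL(\psi+\kappa\phi)\approx(\kappa-c)z+\mu m(W_x-\kappa V_x)-\vartheta m(\xi_x-\kappa v_x).
\end{equation}

The last two terms are removed by the corrector $\zeta=\mu mV+\vartheta\rho$. By (i) and (ii),
\begin{align*}
D(mV)&=m(W_x-cV_x)+m(F_1)_x+V\,Dm\approx m(W_x-cV_x),\\
\vartheta D\rho&=-\vartheta m(\xi_x-cv_x)-m(\vartheta amv_x)_x\approx-\vartheta m(\xi_x-cv_x).
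\end{align*}
Moreover $\|m\zeta_x\|_{L^2H^{-1}}\le CB$ by \eqref{known}, so $(m\zeta_x)_x\approx0$. Subtracting these relations from \eqref{L1}, we find that $\Theta=\psi+\kappa\phi-\zeta$ satisfies
\begin{equation}\label{L2}
\cL\Theta\approx(\kappa-c)\big(z-\mu mV_x+\vartheta mv_x\big).
\end{equation}

\emph{Step 3: the right side of \eqref{L2} is negligible.} By \eqref{kappa}, the Cauchy--Schwarz inequality and Lemma \ref{Lint}, we have $(\kappa-c)z\approx0$. The same lemma and $G\le C$ give $\|G(\kappa-c)\|_{L^2(\Pi)}\le C$. Together with Lemma \ref{LG}, this shows that $\|G(\kappa-c)\|_{L^2H^1}\le C$. On the other hand, $\|\mu mV_x-\vartheta mv_x\|_{L^2H^{-1}}\le CB$. Hence $\cL\Theta\approx0$.

\emph{Step 4: conclusion.} The function $\Theta$ is bounded, with $\Theta_t\in L^2(\Pi)$ and $\Theta_x\in L^2H^1$. Using \eqref{adj} and a cutoff in $x$, we get
\[
\int G\Theta\,dx\,\Big|_{t=t_0}^{t=t_1}=\iint_\Pi G\,\cL\Theta\,dx\,dt .
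\]
At every time in $I$ we have $|\int G\zeta\,dx|\le C(\|V\|+|\vartheta|)\le CB$. Also $\|\Psi(t_0)\|_{L^\infty}\le B$. Therefore
\[
\Big|\int G_*(x-x_0)\,(\psi+\kappa\phi)(t_1,x)\,dx\Big|\le CB .
\]
For $|x-x_0|\le1$ we have $|\Psi(t_1,x)-\Psi(t_1,x_0)|\le\|Z(t_1)\|\le CB$. Thus
\[
|(\psi+\kappa_1\phi)(t_1,x_0)|\le CB\qquad\text{for some }\kappa_1\in[C^{-1},C].
\]
The reflection $(v,\xi)(t,x)\mapsto(v,-\xi)(t,-x)$ preserves \eqref{par}, and it sends $(\phi,\psi)(t,x)$ to $(-\phi,\psi)(t,-x)$. Applying the last bound to the reflected solutions at $-x_0$, we get
\[
|(\psi-\kappa_2\phi)(t_1,x_0)|\le CB\qquad\text{for some }\kappa_2\in[C^{-1},C].
\]
The two bounds give $|\Psi(t_1,x_0)|\le CB$, and $x_0$ was arbitrary.
\end{proof}

Proposition \ref{Pdiff} follows from \eqref{known} and Lemma \ref{Lmax}.

\subsection{Proof of Theorem \ref{T2}}

\emph{Step 1: nearby solutions.} Let $C_2\ge1$ be the constant in Proposition \ref{Pdiff}, and fix $\delta$ by $C_2\delta^{1/2}=\frac14$. By \eqref{d}, any interval $[0,T]$ can be divided into at most $n_1=n_1(\nu,\gamma,M)$ intervals on which $\int d^2dt\le\delta^2$.

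On such an interval, starting at $t_0$, Proposition \ref{Pdiff} gives $\sup S\le2C_2S(t_0)$ as long as $4C_2(1+T)S\le1$. Put $C_3=(2C_2)^{n_1}$, which does not depend on $T$. By continuity of $S$,
\begin{equation}\label{near}
\sup_{[0,T]}S\le C_3S(0)\qquad\text{provided that }4C_2C_3(1+T)S(0)<1 .
\end{equation}

\emph{Step 2: arbitrary solutions.} Join $(v_0,\xi_0,a)$ to $(\tilde v_0,\tilde\xi_0,\tilde a)$ by a line segment $(v_0^s,\xi_0^s,a^s)$, $0\le s\le1$. Define
\[
u_0^s=\xi_0^s-a^s(1/v_0^s)_x,\qquad \eps^s=\sqrt{a^s(2\nu-a^s)}\in[0,\nu].
\]
Then $a(\eps^s)=a^s$, and $(v_0^s,u_0^s)\in\cB_1(M')$ with $M'=M'(\nu,M)$. Theorem \ref{T1} provides the corresponding global solutions. We use \eqref{near} with the constants belonging to $M'$.

Fix $T$, and divide the segment into $N$ equal parts. For each pair of neighbouring solutions, the initial value of the quantity $S$ is $S(0)/N$. So \eqref{near} applies to every pair once $N$ is large. The quantities $\Psi$, $Z$ and $\vartheta$ of the original pair are the sums of those of the $N$ neighbouring pairs. Hence $\sup_{[0,T]}S\le C_3S(0)$. As $T$ is arbitrary,
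\begin{equation}\label{Sall}
\sup_{t\ge0}S(t)\le C_3S(0).
\end{equation}
Finally, $S(0)\le\|Z(0)\|_*+|\vartheta|$, $\|Z(t)\|_*\le2S(t)$ and $\int_0^t(\tilde u-u)\,ds=\phi(t)-\phi(0)$. This proves the theorem.\qed

\section{The vanishing dispersion limit}

In this section $a=a(\eps)\le\eps^2/\nu$, and
\[
R=\rho^\eps-\rho^0,\qquad U=u^\eps-u^0 .
\]

\subsection{The limit in $L^2$ and the particle paths}

Apply Section 3 to $(v,u)=(v^0,u^0)$ and $(\tilde v,\tilde u)=(v^\eps,u^\eps)$. Then $Z(0)=(0,a\rho_{0x})$ and $\vartheta=a$, so $S(0)\le C\eps^2$. By \eqref{Sall}, $S(t)\le C\eps^2$ for all $t$. Since $U=W-a\rho_x^\eps$, this proves \eqref{upper} for $k=1$. Lemma \ref{Ldiff} and \eqref{Hk} give in addition the case $j=0$ of
\begin{equation}\label{Hj}
\sup_{t\ge0}\|(R,U)\|_j^2+\int_0^\infty\|U_x\|_j^2\,dt\le C\eps^4 .
\end{equation}

The particle with label $x$ is located at $Y^\eps(t,x)=\int_0^xv_0\,dx'+\int_0^tu^\eps ds$. Thus $|Y^\eps-Y^0|\le C\eps^2$. Let $\mathbf U^\eps$ denote the Eulerian density and velocity. All convex combinations of $Y^\eps(t,\cdot)$ and $Y^0(t,\cdot)$ are uniformly bi-Lipschitz, by \eqref{vb}. Hence, at every time,
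\[
\|\mathbf U^\eps-\mathbf U^0\|\le C\|(R,U)\|+C\|Y^\eps-Y^0\|_{L^\infty}\|\partial_y\mathbf U^0\|\le C\eps^2 .
\]
This is the Eulerian estimate announced in Remark 1.1.

\subsection{Convergence rates of higher order and optimality}

Put $\pi=\gamma\int_0^1(\rho^0+sR)^{\gamma-1}ds\ge c_0$, $f=m^\eps\rho^\eps_{xx}$ and $\Sigma=m^0U_x+(m^\eps-m^0)u_x^\eps$. Then
\begin{equation}\label{RU}
R_t=-\Sigma,\qquad U_t+(\pi R)_x=(2\nu\Sigma+\eps^2f)_x,\qquad (U+2\nu R_x)_t+(\pi R)_x=\eps^2f_x .
\end{equation}
Let $d_k=\|(v_x^\eps,u_x^\eps,v_x^0,u_x^0)\|_k$. By \eqref{Hk}, $\int_0^\infty d_k^2dt\le C$.

Suppose that $1\le j\le k-1$ and that \eqref{Hj} holds with $j-1$ in place of $j$. By \eqref{moser} and the Leibniz rule,
\begin{gather*}
\|f\|_j\le Cd_k,\qquad \|\px^j(\pi R)-\pi\px^jR\|\le C\eps^2d_k,\qquad \|\Sigma\|_{j-1}\le C\|U_x\|_{j-1}+C\eps^2d_k,\\
\|\px^j\Sigma-m^0\px^{j+1}U\|\le C\|U_x\|_{j-1}+Cd_k\|R\|_j .
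\end{gather*}
The first and third equations in \eqref{RU} give
\begin{align*}
\frac{d}{dt}\int\big(\nu|\px^jR|^2+\px^{j-1}U\,\px^jR\big)dx&=-\int\px^j(\pi R-\eps^2f)\,\px^jR\,dx+\int\px^jU\,\px^{j-1}\Sigma\,dx\\
&\le-c_0\|\px^jR\|^2+C\big(\|U_x\|_{j-1}^2+\eps^4d_k^2\big).
\end{align*}
Since $R$ and $U$ vanish initially, the induction hypothesis yields
\[
\sup_{t\ge0}\|\px^jR\|^2+\int_0^\infty\|\px^jR\|^2dt\le C\eps^4 .
\]
The second equation in \eqref{RU} then gives
\[
\frac12\frac{d}{dt}\|\px^jU\|^2+2\nu\int m^0|\px^{j+1}U|^2dx\le C\|\px^{j+1}U\|\big(\|\px^jR\|+\|U_x\|_{j-1}+\eps^2d_k\big).
\]
Young's inequality and integration in time prove \eqref{Hj} for $j$. As $v^\eps-v^0=-v^\eps v^0R$, the case $j=k-1$ completes the proof of \eqref{upper}.

Suppose now that \eqref{lower} fails for some $T$. Then $\eps^{-2}\sup_{[0,T]}\|(R,U)\|\to0$ along a sequence of values $\eps\in(0,\nu]$. Along this sequence $\rho^\eps-1$ is bounded in $L^\infty(0,T;H^2)$. Hence $\rho^\eps\to\rho^0$ uniformly on $[0,T]\times\R$, and $f\to m^0\rho^0_{xx}$ in distributions.

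Divide the third equation in \eqref{RU} by $\eps^2$ and pass to the limit. We get $(m^0\rho^0_{xx})_x=0$ on $(0,T)\times\R$. Since $\rho^0-1\in H^2$, this forces $\rho^0\equiv1$. Then $u^0_x=v^0_t=0$, so $u^0\equiv0$. By continuity in time, $(v_0,u_0)\equiv(1,0)$. This proves \eqref{lower} and completes the proof of Theorem \ref{T3}.\qed

\section{Appendix}

\subsection{Elementary inequalities}

\begin{Lemma}\label{Lapp}
\begin{itemize}
\item[(1)] If $f\in H^1$, then $\|f\|_{L^\infty}^2\le\|f\|\,\|f_x\|$. If in addition $f=F_x$ with $F\in L^\infty$, then
\begin{equation}\label{GN}
\|f\|_{L^4}^2\le3\|F\|_{L^\infty}\|f_x\| .
\end{equation}
\item[(2)] The operator $J=(1-\px^2)^{-1}$ is a contraction on every $L^r$, and
\[
\|Jf\|\le\|f\|_{-1},\qquad \|Jf_x\|^2+\|f-Jf\|^2=\|f_x\|_{-1}^2 .
\]
\item[(3)] If $w$ takes values in a fixed compact set and $h$ is smooth near that set, then
\begin{equation}\label{moser}
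\|h(w)_x\|_j\le C\|w_x\|_j\quad(j\ge0),\qquad \|[\px^j,h(w)]f\|\le C\|w_x\|_j\|f\|_{j-1}\quad(j\ge1).
\end{equation}
\end{itemize}
\end{Lemma}

\begin{proof}
The first inequality is Agmon's. For \eqref{GN}, write
\[
\int f^4dx=-3\int Ff^2f_x\,dx\le3\|F\|_{L^\infty}\|f\|_{L^4}^2\|f_x\| .
\]
Part (2) follows from Plancherel's theorem and the fact that $J$ is convolution with $\frac12e^{-|x|}$. The first inequality in \eqref{moser} is Moser's composition estimate. The second follows from it by the Leibniz rule, because $\|\px^ih(w)\|_{L^\infty}\le C\|w_x\|_j$ for $1\le i\le j$.
\end{proof}

\subsection{Local existence}

We explain how Proposition \ref{Ploc} reduces to the standard local theory. Let $\eps>0$, and regard $\mathbf y=(q,u)$ and $v$ as independent unknowns in
\[
v_t=u_x,\qquad \mathbf y_t=(v^{-2}A\mathbf y_x)_x-(0,p(v)_x),\qquad A=\begin{pmatrix}0&-1\\ \eps^2&2\nu\end{pmatrix}.
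\]
For the scalar product associated with the form $u^2+(u+2\nu q)^2+2\eps^2q^2$, we have
\[
\langle A\mathbf y,\mathbf y\rangle=2\nu(u^2+\eps^2q^2).
\]
So this is an ordinary differential equation for $v$ coupled to a uniformly parabolic system, just like the Lagrangian Navier--Stokes equations.

Given $\mathbf y$, compute $v$ from the first equation and solve the linear second equation for a new $\mathbf y$. For small $T$ this map preserves a ball of $C([0,T];H^k)\cap L^2(0,T;H^{k+1})$, and it contracts in $C([0,T];L^2)\cap L^2(0,T;H^1)$. For the fixed point, $(q-(1/v)_x)_t=0$. Hence the relation $q=\rho_x$ persists, and $(v,u)\in X_k(0,T)$. The contraction estimate also gives uniqueness.

For $\eps=0$, use the same iteration with $\mathbf y=u$. The additional derivative of $v$ then comes from the linear equation
\[
\omega_t+\frac{\gamma\rho^{\gamma-1}}{2\nu}(\omega-u)=0,
\]
which propagates $\omega\in H^k$.

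\end{document}
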